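# Overconvergent prismatic $F$-crystals and $L$-analytic local systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L/\mathbb Q_p$ be finite. Marks showed that $L$-typical Laurent $F$-crystals on a formal scheme $X$ classify $\mathcal O_L$-local systems on $X_\eta$ and compute their cohomology. We determine what becomes of both statements over the overconvergent period sheaf. On any formal model of a smooth rigid space, overconvergent crystals are equivalent to $L$-analytic local systems. For smooth $X$, their cohomology differs from étale cohomology by a shifted de Rham complex attached to the non-identity embeddings of $L$. The equivalence can fail when $X_\eta$ is singular.

## 1. Introduction

Let $L/\mathbb Q_p$ be a finite extension with uniformizer $\pi$ and residue field of size $q=p^f$. Let $K/L$ be a $p$-adic field, meaning a complete discretely valued extension with perfect residue field $\kappa$. To extract Hodge-theoretic information from a $(\varphi,\Gamma)$-module, one needs it to be *overconvergent*, that is, defined by Laurent series which converge on an annulus. In the cyclotomic case this always holds [CC]. In the Lubin–Tate case it can fail [FX], but Berger [Be] proved it for $L$-analytic representations.

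Without convergence conditions, these theories have a common relative form.

**Theorem 1.1** ([Ma, theorem 1.3], extending [BS2]). *Let $X$ be a bounded formal scheme adic over $\mathcal O_L$. Laurent $F$-crystals on the $L$-typical prismatic site of $X$ are equivalent to $\mathcal O_L$-local systems on $X_\eta$. The derived $\phi$-invariants of their cohomology compute étale cohomology.*

Such a crystal assigns to each prism $(A,I)$ an étale $\phi$-module over $A[1/I]^\wedge_{(\pi)}$. We replace this ring by the ring $A^\dagger$ of $\pi$-adic series whose poles along $I$ grow at most linearly. This gives a category $\mathrm{Cris}^\dagger(X)$ of *overconvergent Laurent $F$-crystals* (definitions 2.1 and 4.1).

For a module $V$ over $L\otimes_{\mathbb Q_p}L$, let $V^\perp$ be the direct summand $\ker(V\to V\otimes_{L\otimes L}L)$. Let $\mathbf C$ be a completed algebraic closure of $K$. An $\mathcal O_L$-local system $\mathbb L$ on a rigid space over $K$ is *$L$-analytic* if the Sen operator of $(\mathbb L_{\bar x}\otimes_{\mathbb Z_p}\mathbf C)^\perp$ vanishes at every classical point $x$. For $L=\mathbb Q_p$ this is no condition.

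**Theorem 1.2.** *Let $X$ be a formal scheme, locally topologically of finite type over $\mathcal O_K$, with smooth generic fiber. Then the étale realization*
$$\mathrm{Cris}^\dagger(X)\longrightarrow \mathrm{Loc}_{\mathcal O_L}(X_\eta)$$
*is fully faithful. Its essential image consists exactly of the $L$-analytic local systems.*

Nothing is assumed about the special fiber. If $X_\eta$ is singular, both assertions can fail (proposition 4.7).

The étale comparison acquires a correction term. Write $D_{\rm dR}(\mathbb L)$ for the pushforward of $\mathbb L\otimes_{\mathbb Z_p}\mathcal O\mathbb B_{\rm dR}$ to $X_\eta$, and $(-)^{\phi=1}$ for the fiber of $\phi-1$.

**Theorem 1.3.** *Let $X$ be smooth over $\mathcal O_K$, and let $\mathcal M\in\mathrm{Cris}^\dagger(X)$ correspond to $\mathbb L$. Let $R\Gamma(X,\mathcal M)$ be its cohomology on the site of transversal prisms. There is an exact triangle*
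$$R\Gamma(X,\mathcal M)^{\phi=1}\longrightarrow R\Gamma(X_\eta,\mathbb L)\longrightarrow R\Gamma_{\rm dR}\big(X_\eta,D_{\rm dR}(\mathbb L)^\perp\big)[-1].$$
*For $X=\operatorname{Spf}\mathcal O_K$, the second map is the $\perp$-component of the dual exponential.*

Over a point we thus get an exact sequence
$$0\to H^1_\dagger\to H^1(K,\mathbb L)\xrightarrow{\exp^{*,\perp}}D_{\rm dR}(\mathbb L)^\perp\to H^2_\dagger\to H^2(K,\mathbb L)\to0,$$
where $H^*_\dagger$ is the cohomology of the first term of the triangle. So the uncorrected comparison holds for $L=\mathbb Q_p$ and fails for every other $L$. We do not prove theorem 1.3 for singular models.

**Remark 1.4.** Overconvergent Laurent $F$-crystals were introduced for $L=\mathbb Q_p$ by Du and Liu [DL], who proved the equivalence for $X=\operatorname{Spf}\mathcal O_K$ with $K/\mathbb Q_p$ finite. Overconvergence along toric towers is due to [AB] and [KL2]; see also [DMY]. Langer [La] asks for an overconvergent form of theorem 1.1, on a different site.

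The closest recent work is [ALRS]. It treats $L=\mathbb Q_p$ with rational coefficients, comparing perfect complexes on an analytic prismatization and on the Fargues–Fontaine curve. Its description of that stack by locally analytic group actions parallels our §5.2.

Evaluating theorem 1.2 on the Lubin–Tate prism recovers Berger's theorem for $G_L$. Analytic cohomology over a point is studied in [FX] and [BF].

### 1.1. Overview of the proofs

Over perfect prisms every local system is overconvergent. The problem is to show that the transition isomorphism between two maps out of a perfect prism is overconvergent as well. Since this isomorphism commutes with $\phi$, it suffices to construct it on one annulus. There it is the Taylor series of a connection with poles along $t=0$, where $t$ is the cyclotomic period.

An $L$-typical prism allows division only by the factor of $t$ belonging to the identity embedding of $L$. As in [Be], $L$-analyticity removes the other poles. The same picture gives theorem 1.3: the two cohomologies are de Rham complexes with and without these other poles, and the triangle is a residue sequence.

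### 1.2. Structure of the paper

In §2 we develop the period rings, and in §3 we construct the transition isomorphisms. Theorem 1.2 is proved in §4, and theorem 1.3 in §5.

## 2. Overconvergent period rings

A *prism* will be an $L$-typical prism $(A,I)$ in the sense of [Ma], with $I=(d)$ principal and $A$ classically $(\pi,d)$-complete. It need not be bounded. It is *transversal* if $A/I$ is $\pi$-torsion free.

Write $\delta=\delta_L$, $W=W_L$ and $A_{\inf}(S)=W(S^\flat)$. Put $F=W(\kappa)[1/\pi]$, and let $F_0\subset F$ be its maximal absolutely unramified subfield.

### 2.1. Basic theory

Let $S_A$ be the perfect Tate ring $(A_{\rm perf}/\pi)[1/d]$. Since $A_{\rm perf}/(\pi,d^b)=\varinjlim_j A/(\pi,d^{bq^j})$, we have:

(2.1) If $y\in(A/\pi)[1/d]$ maps into the image of $A_{\rm perf}$ in $S_A$, then a power of $y$ lies in the image of $A$.

**Definition 2.1.** Topologize $A[1/d]^\wedge_{(\pi)}$ by the subgroups $(\pi^j)+d^jA$, and let $\mathcal E(A)$ be its maximal Hausdorff quotient. This is a $\delta$-ring. Put
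$$A^{\dagger,n}=\Big\{\sum_{i\ge0}x_i(\pi/d^n)^i: x_i\in A\Big\}\subset\mathcal E(A),\qquad A^\dagger=\bigcup_nA^{\dagger,n}[1/d].$$
A subset of $A^\dagger$ is *bounded* if it lies in some $d^{-n}A^{\dagger,n}$. A map to $A^\dagger$ is *bounded* if its image is.

A transversal prism is topologically free over $\mathcal O_L[[d]]$. Comparing coefficients shows that in this case $\mathcal E(A)=A[1/d]^\wedge_{(\pi)}$, that $A^\dagger\cap\pi\mathcal E(A)=\pi A^\dagger$, and that
$$A^\dagger=\varinjlim A\langle n\rangle,\qquad A\langle n\rangle:=A[\pi/d^n]^\wedge_{(d)}[1/d].$$

In general $A^{\dagger,n}$ is $d$-adically complete, being a separated quotient of $A[[x]]$, and $\pi A^\dagger\subset\bigcup_n dA^{\dagger,n}$. This has the following consequences.

- $\pi$ lies in the Jacobson radical of $A^\dagger$.
- The definition is unchanged if $d$ is replaced by any element generating the same radical modulo $\pi$. A bounded ring map $A'\to A^\dagger$ taking such an element of $A'$ to one of $A$ extends continuously to $A'^\dagger$.
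- $A^\dagger$ is stable under $\phi$ and $\delta$. For $\delta$, it suffices to check the universal case, which is transversal.

The same inclusion gives:

(2.2) If $C\subset A^\dagger$ is a bounded subring and a power of $w\in A^\dagger$ lies in $C+\pi A^\dagger$, then $C[w]$ is bounded.

Every idempotent of $S_A$ lifts to a $\phi$-invariant idempotent of $A^\dagger$. Indeed, approximation and (2.1) give an approximate lift $y$ with $y^2-y\in dA^{\dagger,n}$, which can be corrected by the usual series.

**Theorem 2.2** ([KL1, theorem 8.5.3], [KL2, §4.5]). *For a perfect prism $A$, étale $\phi$-modules over $A^\dagger$, étale $\phi$-modules over $W(S_A)$, and $\mathcal O_L$-local systems on $S_A$ form equivalent categories.*

Let $M$ be an étale $\phi$-module over $A^\dagger$. A $\phi$-invariant element of $M\otimes W(S_A)$ is *overconvergent on $A$* if it lifts to a $\phi$-invariant element of $M$. We use the same term for morphisms.

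**Lemma 2.3.** *Such a lift is unique.*

*Proof.* Let $s\in M\otimes\mathcal E(A)$ be $\phi$-invariant and vanish over $W(S_A)$. The coordinates of $s$ generate a finitely generated ideal of $\mathcal E(A)/\pi$ which equals its Frobenius power. This ideal is therefore generated by an idempotent $e$, which vanishes in $S_A$. By (2.1) applied to $e/d$, the element $e$ lies in the image of $dA$. Hence $e=0$.

So $s=\pi s'=\pi\phi(s')$. As $\phi$ kills $\pi$-torsion [Ma, §2.2], the element $\phi(s')$ is $\phi$-invariant. It also vanishes over $W(S_A)$. Repeating, we see that $s$ is divisible by every power of $\pi$, so $s=0$. ∎

**Lemma 2.4.** *Let $P\to A$ be a map of prisms, where $P_{\rm perf}$ has a topological $P$-basis containing $1$. An element which becomes overconvergent on $A'=A\widehat\otimes_PP_{\rm perf}$ is overconvergent on $A$.*

*Proof.* The ring $A'$ is topologically free over $A$. So it is a prism, and there is an $A$-linear retraction $\varrho:A'\to A$. By lemma 2.3, the lift $s'$ over $A'^\dagger$ has equal pullbacks to $(A'\widehat\otimes_AA')^\dagger$. Applying $1\otimes\varrho$ gives $s'=\varrho(s')\in M$. The natural map $A'\to A_{\rm perf}$ shows that this is the required lift. ∎

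### 2.2. Annuli

Let $\Lambda=\mathcal O_L[[\mu]]$, with $\phi(\mu)=(1+\mu)^q-1$, and put $t=\log(1+\mu)$. A transversal prism $A$ is *cyclotomic* if there is a $\delta$-map $\Lambda\to A$ under which $1+\mu$ becomes $[\zeta]$ in $A_{\rm perf}$. Here $\zeta$ is a compatible system of primitive $p$-power roots of unity in $A_{\rm perf}/I$. Such an $A$ has a topological $\Lambda$-basis $(v_i)$.

For an affinoid $\Omega$ in the open $\mu$-disc, put $A_\Omega=A\widehat\otimes_\Lambda\mathcal O(\Omega)$. The element $t$ is a nonzerodivisor in this ring. An interval $[s,r]\subset(0,1)$ will denote the annulus $|\pi|^r\le|\mu|\le|\pi|^s$. The norms
$$\Big|\sum c_{ij}\mu^jv_i\Big|_s=\sup|c_{ij}||\pi|^{sj}$$
are submultiplicative and satisfy $|\phi x|_{s/q}\le|x|_s$.

Fix a small rational $r$ such that $t$ has no zero on $[r,r]$. Put
$$J=[r/q,r],\qquad J_0=[r/q,r/q],\qquad \Omega_l=J\cap\{|t|\le|p|^l\}.$$
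For $\Omega$ one of these affinoids, and $M$ an étale $\phi$-module over $A^\dagger$, form the colimits along $\phi$
$$\mathcal B_\Omega(A)=\varinjlim_kA_{\phi^{-k}\Omega},\qquad M_\Omega=\varinjlim_kM\otimes A_{\phi^{-k}\Omega}.$$
The second makes sense because $M$ is defined over some $A\langle n\rangle$. For perfect $A$ we have $\mathcal B_\Omega(A)=A_\Omega$.

**Lemma 2.5.** *If $x\in\mathcal B_J(A)$ has norm less than $\eta$ in $(A_{\rm perf})_J$, then it has norm less than $\eta$ at every sufficiently large level $k$.*

*Proof.* By density, reindexing and scaling by monomials, we may take $x\in A$. The inequality $|x|_s\le|\pi|^c$ in $A_{\rm perf}$ says that $x\in\mathfrak jA_{\rm perf}$, for the open ideal $\mathfrak j=(\pi^i\mu^j:i+sj\ge c)$ of $\Lambda$. Hence $\phi^kx\in\phi^k(\mathfrak j)A$ for large $k$, and $|\phi^kx|_{s/q^k}\le|\pi|^c$. ∎

The rings $\mathcal B_\Omega(A)$ do not depend on the choice of $\mu$. For another choice $\mu'$, a power of $\mu'/\mu$ is a unit of $A/\pi$ by (2.1), so the annuli near the boundary agree. On the perfection, $t'/t$ is a continuous $\mathbb Z_p^\times$-valued function. Approximating it by a locally constant one and using lemma 2.5 handles $\Omega_l$.

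**Proposition 2.6** (cf. [Ke, §1.2]). *There is a natural quasi-isomorphism*
$$M[1/\pi]^{\phi=1}\simeq\big[M_J\xrightarrow{\phi-1}M_{J_0}\big].$$

*Proof.* Put $A_{(0,r]}=\bigcap_sA_{[s,r]}$ and $\mathcal R=\bigcup_rA_{(0,r]}$. Inspecting coefficients shows that $A^\dagger[1/\pi]$ consists of the $x\in\mathcal R$ with $|x|_s$ bounded as $s\to0$.

We claim that $\phi-1$ is bijective on $M\otimes(\mathcal R/A^\dagger[1/\pi])$. Make $M$ a summand of a free module and extend $\phi$ by zero. Its matrix $\Phi$ satisfies $|\Phi|_s\le|\pi|^{-cs}$ for some $c$ and all small $s$. If $y=x-\Phi\phi(x)$ has bounded norms, then so does $x$, because
$$|x|_{s/q}\le\max\big(|y|_{s/q},\,|\pi|^{-cs/q}|x|_s\big).$$
This proves injectivity.

For surjectivity, take an integer $b>c$. Every element is congruent modulo $A^\dagger[1/\pi]$ to its part of $\mu$-degree at least $b$. On such series, $y\mapsto(\Phi\phi y)_{\ge b}$ multiplies $|\cdot|_s$ by at most $|\pi|^{(b(q-1)-c)s}<1$. A geometric series now solves the equation.

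So we may replace $M[1/\pi]$ by $M\otimes\mathcal R$. Splitting Laurent series and applying Mittag-Leffler gives an exact sequence
$$0\to A_{(0,r]}\to\prod_{j\ge0}A_{J/q^j}\to\prod_{j\ge0}A_{J_0/q^j}\to0.$$
Tensor it with $M$, and map it by $\phi-1$ to the sequence for $r/q$. On each product, $\phi-1$ is surjective with kernel isomorphic to the zeroth factor. Thus $[M\otimes A_{(0,r]}\to M\otimes A_{(0,r/q]}]$ is quasi-isomorphic to $[M\otimes A_J\to M\otimes A_{J_0}]$ for small $r$.

Finally pass to the colimit over $r/q^k$. On the first complex restriction and $\phi$ are homotopic, so either may serve as the transition map. ∎

## 3. Analytic local systems on toric towers

Let $\mathbb T=\operatorname{Spa}F_0\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle$. Adjoining all $p$-power roots of unity and of the $T_i$ gives a tower $\mathbb T_\infty$ with group $\Gamma=\mathbb Z_p^m\rtimes\mathbb Z_p^\times$.

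A *toric affinoid* is an affinoid $U$ over $F$ with an $F_0$-map to $\mathbb T$ which is a composite of rational embeddings and finite étale maps. Fix one, and put $U_\infty=U\times_{\mathbb T}\mathbb T_\infty$ and $\tilde A=A_{\inf}(\mathcal O^\circ(U_\infty))$.

In $\tilde A$ we write $T_0=[\zeta]=1+\mu$ and $T_i=[T_i^\flat]$. Define coordinates $b=(b_0,\dots,b_m)$ on $\Gamma$ by $\gamma T_i=T_0^{b_i(\gamma)}T_i$. Let $\Gamma_N=\{b\equiv0\bmod p^N\}$, and let $U_N\to U$ be the corresponding cover.

### 3.1. Decompletion

Let $\tilde B=\tilde A_\Omega$. Rational embeddings and finite étale maps of perfectoid spaces induce maps of the same kind on these period rings [KL1, §5]. By approximation, such maps descend to a finite level of the toric tower. So for large $n$ there are $\Gamma$-stable affinoid algebras $B_n\subset\tilde B$, étale over the algebra with coordinates $T_0^{1/p^n},\dots,T_m^{1/p^n}$, such that
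$$\tilde B=\widehat\bigoplus_\alpha B_nT^\alpha,\qquad\alpha\in\big(\mathbb Z[1/p]\cap[0,p^{-n})\big)^{m+1}.$$
We norm $\tilde B$ using this decomposition and the spectral norm on one fixed $B_n$. The action of $\Gamma$ on each $B_n$ is continuous for the operator norm. Put $B=\bigcup B_n$.

The next result is standard Tate–Sen theory (cf. [AB], [KL2]). We recall the proof in the form we need.

**Proposition 3.1.** *Let $\tilde D$ be a finite projective $\tilde B$-module with a continuous semilinear $\Gamma$-action.*

1. *For large $n$, it descends to finite projective $B_n$-submodules $D_n$, stable under an open subgroup, with $D_{n+1}=D_n\otimes B_{n+1}$.*
2. *$D=\bigcup D_n$ is the module of locally analytic vectors.*
3. *For large $N$, we have $\varinjlim_nH^*(\Gamma_N,D_n)=H^*(\Gamma_N,\tilde D)$.*

*Proof.* Put $c_0=\|\mu^{-1}\|$. Fix $i$, and take $\gamma$ with $v_p(b_i(\gamma))=s\ge2$ and all other coordinates zero. Suppose $\gamma$ acts isometrically and semilinearly on $\widehat\bigoplus_\beta VT_i^\beta$, with $\|\gamma-1\|<1/c_0$ on $V$.

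If $\beta$ has exact denominator $p^j>p^s$, then $\gamma^{p^{j-s}}$ acts on $VT_i^\beta$ as $T_0^u$ times its action on $V$, with $u\in\mathbb Z_p^\times$. Since $\|(T_0^u-1)^{-1}\|=c_0$, the operator $\gamma^{p^{j-s}}-1$ has an inverse of norm at most $c_0$ there. Hence:

(∗) $\gamma-1$ has an inverse of norm at most $c_0$ on the part with denominators greater than $p^s$.

A locally analytic vector $x$ satisfies $\|(\gamma-1)^jx\|=o(c_0^{-j})$ once $s$ is large. By (∗), the locally analytic vectors for $\gamma^{\mathbb Z_p}$ are therefore those involving finitely many $\beta$.

For (1), we remove the roots of $T_m,\dots,T_0$ in turn. Let $R_n$ be the closure of $B_n[T_0^{1/p^\infty},\dots,T_{i-1}^{1/p^\infty}]$, and let $\hat R_n$ be the closure of $R_n[T_i^{1/p^\infty}]$. Suppose the module has been descended to $\hat R_n$. After increasing $n$, it is the image of an idempotent matrix $e$ over $R_n$. Let $\gamma$ act on the complement by $(1-e)\gamma$. For large $s$, the resulting matrix $G$ satisfies $\|G-1\|<c_0^{-2}$.

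Let $G''$ be the part of $G$ with denominators greater than $p^s$, and solve $(1-\gamma)Y=G''$. Replacing $G$ by $(1+Y)^{-1}G\gamma(1+Y)$ multiplies $\|G''\|$ by at most $c_0^2\|G-1\|$. In the limit we obtain a basis in which $G$ has entries in $R_n[T_i^{1/p^s}]$. The projector $e$ commutes with $\gamma$, so it preserves locally analytic vectors. Hence the module descends to some $R_{n'}$.

If $i\ge1$, then $\Gamma$ normalizes $\gamma^{\mathbb Z_p}$ and so preserves its locally analytic vectors. If $i=0$, the bounded operators defined by the Lie algebra of $\mathbb Z_p^m$ preserve them, since $\gamma$ conjugates each of these operators to a scalar multiple of itself. In either case, finite generation gives the required stability after increasing $n'$. This proves (1), and (2) follows from (∗).

For (3), decompose $\tilde D/D_n$ according to the largest $i$ with $\alpha_i\ne0$. For large $n$, the pieces with $i\ge1$ are acyclic by (∗) and Hochschild–Serre. For $i=0$, apply (∗) to the terms of the Koszul complex of $\Gamma_N\cap\mathbb Z_p^m$. This is allowed because the action of $\gamma$ on those terms is modified only by $T_0$-linear operators which tend to $1$ in norm as $\gamma\to1$. ∎

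### 3.2. The poles of the connection

Let $\mathbb L$ be a local system on $U$, and let $M$ be its étale $\phi$-module over $\tilde A^\dagger$. Theorem 2.2, applied to $U_\infty\times\Gamma$, shows that $\Gamma$ acts continuously on $\tilde D=M_\Omega$.

Let $\nabla_i$ be the derivative of the action on $D$ in the direction $b_i$. For $i\ge1$ these operators commute, and $[\nabla_0,\nabla_i]=\nabla_i$. The operators $\partial_i=\nabla_i/t$ form an integrable connection on $D[1/t]$, extending $T_i\,\partial/\partial T_i$ on $B$. For $x\in D_n$ and $\gamma$ close to $1$,
$$\gamma x=\sum_\alpha\frac{b(\gamma)^\alpha}{\alpha!}\,t^{|\alpha|}\partial^\alpha x.\tag{3.1}$$

Take $\Omega=J$. The zeros of $t$ on $J$ are $f$ consecutive $p$-Frobenius translates of the $p$-typical divisor $\ker\theta$. Hence
$$\tilde B/t=\mathcal O(U_\infty)\otimes_{\mathbb Q_p}L,\qquad\tilde D/t=(\hat{\mathcal O}\otimes_{\mathbb Z_p}\mathbb L)(U_\infty).$$
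By (3.1) and (∗), $B/t$ is the ring of smooth vectors $\bigcup_N\mathcal O(U_N)\otimes_{\mathbb Q_p}L$.

The factor $\mathcal O(U_\infty)\otimes_LL$ is cut out by $\lambda=\phi^{k_0}(d)$ for some $k_0\ge0$. Its idempotent lies in $B/t$, so $\lambda\tilde B$ is generated by elements of $B$. Write $\lambda$ in terms of these and approximate the coefficients. This gives $a\in B$ with $a\tilde B=\lambda\tilde B$. Then
$$t=a\,a^\perp,\qquad(a,a^\perp)=B,\qquad B/a^\perp=(B/t)^\perp.$$

**Lemma 3.2.** *If $\mathbb L$ is $L$-analytic, then $a\partial_i$ preserves $D_n$ for large $n$. The norm of $a^{|\alpha|}\partial^\alpha$ on $D_n$ grows at most geometrically in $|\alpha|$.*

*Proof.* The $\nabla_i$ act linearly on the projective module $D_n/a^\perp$ over the reduced affinoid algebra $B_n/a^\perp$. It suffices to show that they vanish on each classical fiber $D_y$.

Let $x\in U$ be the point below $y$. An open subgroup of the Galois group of $x$ acts linearly on $D_y$ through $\Gamma$. The representation $D_y\otimes\mathbf C$ is a summand of $(\mathbb L_{\bar x}\otimes\mathbf C)^\perp$, so its Sen operator is zero.

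Triangularizing the solvable algebra $\operatorname{Lie}\Gamma$ shows that the Sen weights are the eigenvalues of $\nabla_0$. Hence these are all zero. For $i\ge1$, the operator $\nabla_i$ shifts generalized eigenvalues by one, so it vanishes. The Sen operator is then $\nabla_0$ itself, so $\nabla_0=0$.

The estimate follows from $a^{j+1}\partial_i\partial^\alpha=(a\partial_i-j\,\partial_i(a))\,a^j\partial^\alpha$, where $j=|\alpha|$. ∎

### 3.3. Transition isomorphisms

**Proposition 3.3.** *Assume $\mathbb L$ is $L$-analytic. Let $A$ be a transversal prism, let $\sigma_0:\tilde A\to A$ be a map of prisms, and let $\sigma_1:\tilde A\to A^\dagger$ be a bounded $\delta$-map. Suppose that*

- *$\sigma_0=\sigma_1$ on $\mathcal O_F$;*
- *$w_i:=\sigma_1(T_i)/\sigma_0(T_i)$ lies in $1+I$ for $0\le i\le m$;*
- *over $W(S_A)$, the two maps come from two lifts to $U_\infty$ of one map to $U$.*

*Then the canonical isomorphism $\sigma_1^*M\cong\sigma_0^*M$ over $W(S_A)$ comes from an isomorphism of $\phi$-modules over $A^\dagger$.*

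*Proof.* The two lifts differ by a continuous function $\gamma:|\operatorname{Spa}S_A|\to\Gamma$. Fix a large $n$, and then a much larger $N$. The preimages of the cosets of $\Gamma_N$ give idempotents of $A^\dagger$. Composing $\sigma_0$ with an element of $\Gamma$ preserves the hypotheses, as $T_0\equiv1\bmod I$. So it suffices to work on the factor $e_NA^\dagger$ where $\gamma\in\Gamma_N$. We suppress $e_N$ from the notation.

On the perfection, $\sigma_1(T_i^{1/p^n})/\sigma_0(T_i^{1/p^n})$ equals $\sigma_0(T_0)^{b_i(\gamma)/p^n}$, which is close to $1$. By lemma 2.5 this ratio is close to $1$ in $\mathcal B_J(A)$. Let $\ell_i$ be $p^n$ times its logarithm.

Since $w_i^{q^{k_0}}=\phi^{k_0}(w_i)\equiv1\bmod\sigma_0(\lambda)$, we can write $\ell_i=\sigma_0(a)h_i$ with $h_i\in\mathcal B_J(A)$. On the perfection $h_i=b_i(\gamma)\sigma_0(a^\perp)$. By lemma 2.5, we can make $h_i$ as small as we like by increasing $N$ and the level $k$. The norm of $\sigma_0$ is bounded independently of $k$. So lemma 3.2 shows that
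$$\mathrm{Tay}(x)=\sum_\alpha\sigma_0^*\big(a^{|\alpha|}\partial^\alpha x\big)\frac{h^\alpha}{\alpha!}\tag{3.2}$$
converges at one level for all $x$ in $B_n$ or $D_n$.

On $B_n$, this is a ring homomorphism which agrees with $\sigma_1$ on the coordinates $T_i^{1/p^n}$. By étaleness, the locus where the two maps differ is given by an idempotent. It vanishes on the perfection by (3.1), and hence at a finite level by lemma 2.5. So $\mathrm{Tay}=\sigma_1$ on $B_n$.

Put $H=\operatorname{Hom}(\sigma_1^*M,\sigma_0^*M)$. By the Leibniz rule, (3.2) defines an element $u\in H_J$. By (3.1), it induces the canonical isomorphism on the perfection.

We next compare $u$ and $\phi(u)$ on $J_0$. Choose finitely many $x\in D$ which generate $\tilde D$. The restrictions of $x$ and $\phi(x)$ to $J_0$ are locally analytic, so we may assume they lie in the module $D_n$ for $J_0$. There (3.2) defines an element $u_0\in H_{J_0}$. Evaluating on the $x$ gives $u=u_0$. Evaluating on the $\phi(x)$ gives $\phi(u)=u_0$, because $\partial_i\phi=q\phi\partial_i$ and $\phi(\ell_i)=q\ell_i$.

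By proposition 2.6, $u$ comes from a $\phi$-invariant element of $H[1/\pi]$. On the other hand, base change from $\mathcal E(A)$ to $W(S_A)$ is an equivalence on étale $\phi$-modules [Ma, proposition 5.4]. So $u$ is an isomorphism over $\mathcal E(A)$. Since $A^\dagger[1/\pi]\cap\mathcal E(A)=A^\dagger$, we get $u\in H$. It is invertible because it is invertible modulo $\pi$. ∎

## 4. Overconvergent Laurent $F$-crystals

In this section we prove theorem 1.2. We handle singular models by passing to a tubular neighborhood of $X_\eta$, which is a toric affinoid.

### 4.1. Basic theory

**Definition 4.1.** A *prism over $R$* is a prism with an $\mathcal O_L$-algebra map $R\to A/I$. Put
$$\mathrm{Cris}^\dagger(X)=\lim_{\operatorname{Spf}R\subset X}\ \lim_{A\text{ over }R}\mathrm{Mod}^{\phi,et}_{A^\dagger}.$$
Restricting to perfect prisms and using [Ma, §5.2] defines the étale realization.

Local systems glue, so we may assume $X=\operatorname{Spf}R$. Choose a surjection $\mathcal O_{F_0}\langle x_1,\dots,x_m\rangle\to R$, and write $R=\mathcal O_F\langle x\rangle/(g_l)$. Consider the free prisms
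$$P=\mathcal O_F\{d,\delta(d)^{-1},x_1,\dots,x_m\}^\wedge,\qquad P^1=P\{u^{\pm1},z_1,\dots,z_m\}^\wedge .$$
Modulo $\pi$ they are completed localizations of polynomial rings over $\kappa$, so lemma 2.4 applies to both.

For a prism $A$ over $R$, the map $\mathcal O_F\to A/I$ lifts uniquely to a $\delta$-map, by deformation theory. Choosing a generator of $I$ and lifts of the $x_i$ gives a map $P\to A$. Any two such maps factor through $P^1$, where the second map $P\to P^1$ is given by $d\mapsto ud$ and $x_i\mapsto x_i+dz_i$.

**Remark 4.2.** Suppose $\pi,g_1,g_2,\dots$ is a regular sequence, as can be arranged locally for smooth or semistable $X$. Then $P\{g_l/d\}^\wedge$ is transversal [It, §2.6] and maps to every prism over $R$. Its self-coproducts are obtained by adjoining free variables as above. Hence all prisms, bounded prisms and transversal prisms over $R$ give the same category of crystals.

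Let $\mathfrak a$ be the ideal of $X_\eta$ in the polydisc over $F_0$. A splitting of the conormal sequence gives $u_i\in\mathfrak a$ with $g-\sum u_i\,\partial g/\partial x_i\in\mathfrak a^2$ for all $g\in\mathfrak a$. Let $U$ be the Weierstrass domain on which generators of $\mathfrak a$ are sufficiently small. The iterates of the Newton map $x\mapsto x-u(x)$ converge to a retraction $\rho:U\to X_\eta$. We view $U$ over $F$ through $\rho$. It is toric, with $T_i=1+px_i$.

For large $N$, the tube $U'=\{|g_l|\le|\pi|^N\}$ in the polydisc over $F$ maps $F$-linearly to $U$. For a transversal perfect prism $\tilde P$ over $P$, let $V$ be the preimage of $U'$ in the generic fiber of $\tilde P/I$. Put $\tilde P_{U'}=A_{\inf}(\mathcal O^\circ(V))$. This is a perfect prism over $R$ by means of $\rho$.

**Lemma 4.3.** *There are $y_l\in P[1/d]$ with the following properties.*

1. *$\tilde P_{U'}\langle n\rangle$ is the rational localization $\tilde P\langle n\rangle\langle y\rangle$ for $n\gg0$.*
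2. *For every prism $A$ over $R$ and every map $P\to A$ as above, the $y_l$ generate a bounded subring of $A^\dagger$.*

*In particular, a factorization $P\to\tilde P\to A$ extends to a bounded $\delta$-map $\sigma:\tilde P_{U'}\to A^\dagger$.*

*Proof.* The approximation lemma [KL1, corollary 3.6.7] gives $\bar g_l\in S_P$ with $\max(|\bar g_l^\sharp|,|\pi|^{N+1})=\max(|g_l|,|\pi|^{N+1})$ everywhere. Perturb $\bar g_l/d^N$ slightly, raise it to a power of $q$, and lift it to $y_l\in P[1/d]$. Then $V=\{|\bar y_l|\le1\}$, and $\bar y_l$ is topologically nilpotent where $g_l=0$.

The ring $\tilde P\langle n\rangle$ is the ring of functions on a rational subset of the space $\mathcal Y$ of [FS, II.1], whose formation commutes with rational localization of the base. Since $y_l-[\bar y_l]$ is topologically nilpotent for large $n$, we get (1). Part (2) follows from (2.1) and (2.2). The last assertion follows from the universal property of rational localization and continuity. ∎

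### 4.2. Full faithfulness

**Proposition 4.4.** *Let $\mathcal M\in\mathrm{Cris}^\dagger(X)$. Every global section $s$ of its local system is overconvergent on every prism $A$ over $R$.*

*Proof.* By lemma 2.4, we may assume that $P\to A$ factors through $\tilde P=P_{\rm perf}$. By theorem 2.2, $s$ is overconvergent on $\tilde P_{U'}$. The map $\sigma$ is not a map of prisms, but we show that it becomes one after a Frobenius twist and a bounded enlargement of $A$.

Let $C_0\subset A^\dagger$ be the bounded $\delta$-ring generated by the images of $A$ and $\sigma$. Let $x_i'\in\tilde P_{U'}$ lift $\rho^*x_i$, and put $z_i=(x_i-\sigma x_i')/d$. On $U'$ we have $x_i-\rho^*x_i\in(g_l)$, and $g_l(x)\in dA$. Hence $\pi^bz_i\in C_0$ for some $b$.

Suppose $C$ is a bounded $\delta$-subring of $A^\dagger$, and $w=(w_i)$ is a finite family with $\pi w_i\in C$. The identity
$$\delta(\pi y)=\phi(y)-\pi^{q-1}y^q$$
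shows first that $C'=C+\pi C[w]$ contains $\phi(w_i)$, and then that $C'$ is a $\delta$-ring. It also shows that $w_i^q\in C+\pi A^\dagger$, so $C'$ is bounded by (2.2). Applying this $b$ times gives a bounded $\delta$-ring $C_b\supset C_0$ containing all $\phi^b(z_i)$.

For large $n$, the ring $C_bA^{\dagger,n}$ is bounded and $d$-adically complete. Let $A'$ be the image in it of the $(\pi,d)$-adic completion of $C_b$. Then $(A',\phi^b(d))$ is a prism, and
$$A\xrightarrow{\ \phi^b\ }A'\xleftarrow{\ \phi^b\sigma\ }\tilde P_{U'}$$
are maps of prisms. The induced maps $R\to A'/\phi^b(d)$ agree on $\mathcal O_F$ and on the $x_i$. As the target is derived $\pi$-complete, they are equal.

Thus $s$ lifts to $\mathcal M(A')$. The bounded inclusion $A'\subset A^\dagger$ carries this lift to $\phi^{b*}\mathcal M(A)\cong\mathcal M(A)$. The result lifts $s$. Indeed, the image of a bounded $\delta$-ring in $W(S_A)$ lies in $W(S_A^\circ)$, so this can be checked on the perfect prism $(W(S_A^\circ),\phi^b(d))$ over $A'$. ∎

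By lemma 2.3 these lifts are unique, and hence compatible with maps of prisms. Applying this to internal Homs proves full faithfulness.

### 4.3. The essential image

**Proposition 4.5.** *Every $L$-analytic local system $\mathbb L$ on $X_\eta$ comes from $\mathrm{Cris}^\dagger(X)$.*

*Proof.* By André's lemma [BS1, theorem 7.14], $P_{\rm perf}/I$ has a $p$-completely faithfully flat perfectoid cover $S$ which is absolutely integrally closed. Put $\tilde P=A_{\inf}(S)$ and
$$Q^i=\tilde P_{U'}\widehat\otimes_P\tilde P\,\widehat\otimes_P\cdots\widehat\otimes_P\tilde P\qquad(i\text{ copies of }\tilde P).$$
These prisms are flat over $\tilde P_{U'}$, so they are transversal.

By lemma 4.3, for large $n$ the rings $Q^\bullet\langle n\rangle$ form the completed Čech nerve of $P\langle n\rangle\langle y\rangle\to\tilde P\langle n\rangle\langle y\rangle$. This map is obtained by inverting $d$ in a $d$-completely faithfully flat map. Finite projective modules descend along such maps [Mat, theorem 5.8].

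Choosing roots of unity and roots of the $T_i$ in $S$ gives a map $\tilde A\to\tilde P_{U'}$ for the toric affinoid $U$. Its two composites with $Q^{0\dagger}\rightrightarrows Q^{1\dagger}$ satisfy the hypotheses of proposition 3.3, and $\rho^*\mathbb L$ is $L$-analytic. So the canonical descent datum is defined over $Q^{1\dagger}$. The cocycle condition follows from lemma 2.3. We obtain an étale $\phi$-module $M_P$ over $\varinjlim_nP\langle n\rangle\langle y\rangle$. By v-descent, its local system is $\rho^*\mathbb L$.

For a prism $A$ over $R$, choose $P\to A$ and put $\mathcal M(A)=M_P\otimes A^\dagger$, using lemma 4.3(2). Two choices factor through $P^1$. The canonical isomorphism between the two modules is overconvergent on $(P^1_{\rm perf})_{U'}$ by theorem 2.2. It is then overconvergent on $A\widehat\otimes_{P^1}P^1_{\rm perf}$ by lemma 4.3, and on $A$ by lemma 2.4. The same holds for its inverse. By lemma 2.3, these isomorphisms make $\mathcal M$ a crystal. ∎

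The converse completes the proof of theorem 1.2.

**Proposition 4.6.** *The local system of any $\mathcal M\in\mathrm{Cris}^\dagger(X)$ is $L$-analytic.*

*Proof.* Pulling back to a classical point, we may assume $X=\operatorname{Spf}\mathcal O_K$, with $K$ containing all conjugates of $L$. Fix an embedding $\tau:L\to K$ other than the identity. Let $\pi_K$ be a uniformizer, with Eisenstein polynomial $E$ over $F$. Embed the prism $(\mathfrak S,E)=(\mathcal O_F[[u]],E(u))$ in $A_{\inf}=A_{\inf}(\mathcal O_{\mathbf C})$ by $u\mapsto[\pi_K^\flat]$.

Let $\phi_p$ be the $p$-typical Frobenius. For each $j\in\mathbb Z$ such that $\tau=\phi_p^{-j}$ on the maximal unramified subfield of $L$, there is a $G_K$-equivariant map
$$\theta_j=\theta\phi_p^{-j}\otimes\tau:A_{\inf}\to\mathcal O_{\mathbf C}.$$
We have $\theta_j\phi=\theta_{j-f}$. Also $\theta_j(E)\ne0$. Otherwise $\theta_j$ would factor through $\theta$, which forces $j=0$ (evaluate on $[p^\flat]-p$) and then $\tau=\mathrm{id}$. Let $G_j$ be the open stabilizer of $\theta_j(u)=\pi_K^{1/p^j}$, and put
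$$A=\{x:G_K\to A_{\inf}\ \mid\ \theta_j\circ x\text{ is constant on }G_j\text{ for every such }j\}.$$

This is a closed $\phi$-stable subring of $\prod_{G_K}A_{\inf}$, saturated with respect to both $\pi$ and $E$. So $(A,E)$ is a prism, and $A/E\subset\prod\mathcal O_{\mathbf C}$. Constant functions and orbit functions give two maps $\mathfrak S\to A$ of prisms over $\mathcal O_K$.

The ring $\mathfrak S^\dagger$ is local, so $\mathcal M(\mathfrak S)$ has a basis. Let $c$ be the transition matrix over $A^\dagger$. Then $c(g)$ is the matrix of $g$ on $\mathcal M(A_{\inf})=\mathbb L\otimes A_{\inf}^\dagger$. As $|\theta_j(E)|\to1$, we can apply $\theta_j$ termwise to $c$ and to the basis for large $j$. This gives $\theta_j(c(g))=\theta_j(c(1))=1$ for $g\in G_j$. Thus $\mathbb L\otimes_{\tau}\mathbf C$ has a basis fixed by an open subgroup. ∎

### 4.4. Singular generic fibers

**Proposition 4.7.** *Let $L=\mathbb Q_p$ and $R=\mathbb Z_p\langle T^{\pm1}\rangle$. The étale realization is not full for $X_1=\operatorname{Spf}R/(T-1)^2$. It is not essentially surjective for the cusp $X_2=\operatorname{Spf}(\mathbb Z_p+(T-1)^2R)$.*

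*Proof.* Let $\mathcal K\in\mathrm{Cris}^\dagger(\operatorname{Spf}R)$ correspond to the Kummer extension of $\mathbb Z_p$ by $\mathbb Z_p(1)$ defined by $T$. On the prism $A_{\inf}\langle T^{\pm1}\rangle$ with $\phi(T)=T^p$, lemma 2.4 gives it a $\phi$-invariant basis $v_1,v_2$ corresponding to $\zeta$ and $T^\flat$. Over $X_1$, the trivial roots of $1$ give a section $s$ of the local system.

Put $\theta_j=\theta\phi^{-j}$ and $(\xi)=\ker\theta$. Let $A$ be the ring of functions $x:\mathbb Z_p\to A_{\inf}$ such that $\theta_jx$ is constant on $\mathbb Z_p\cap p^j\mathbb Z_p$ for all $j\in\mathbb Z$. As above, $(A,\xi)$ is a prism. It contains $w:b\mapsto[\zeta]^b$. It also contains $(w-1)^2/\xi$, whose image under $\theta_0$ is zero. So $T\mapsto w$ makes it a prism over $X_1$.

At $b\in\mathbb Z_p$ we have $s=v_2-bv_1$. If $s$ were overconvergent, the function $b\mapsto b$ would lie in $A^\dagger$. It would then be constant on $p^j\mathbb Z_p$ for large $j$, which is absurd.

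The Kummer local system descends along the finite universal homeomorphism $\operatorname{Spf}R\to X_2$. Suppose it came from $\mathrm{Cris}^\dagger(X_2)$. Since $X_1\to X_2$ factors through $\operatorname{Spf}\mathbb Z_p$, the crystal $\mathcal K|_{X_1}$ would be pulled back from $\operatorname{Spf}\mathbb Z_p$. Then $s$ would be overconvergent by theorem 1.2. ∎

## 5. The étale comparison

Let $X$, $\mathcal M$ and $\mathbb L$ be as in theorem 1.3. We first construct maps of complexes of Zariski sheaves on $X$. We then check in coordinates that they are isomorphisms.

### 5.1. Reduction to annuli

The augmented Čech complex of a flat cover of transversal prisms consists of topologically free $\mathcal O_L[[d]]$-modules. It is exact modulo $(\pi,d)$, so it is split exact. The same holds over $\Lambda$ for cyclotomic prisms, which form a basis of the site by §5.2. Hence $\mathcal M$ and $\mathcal M_\Omega:A\mapsto\mathcal M(A)_\Omega$ are sheaves with no higher cohomology on these objects.

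Since $a$ and $a^\perp$ are comaximal, $\varinjlim_l\mathcal M_{\Omega_l}$ splits into the germs along their two zero loci. Let $\mathcal M_Z$ be the factor along $a^\perp=0$. This is independent of choices, as the idempotent is determined on the perfection. From now on we also allow $\Omega=Z$.

Evaluation on perfect prisms gives pro-étale sheaves $\tilde{\mathcal M}_\Omega$ on $X_\eta$, acyclic on affinoid perfectoids (cf. [FS, II.2.1]). On a perfect prism, theorem 2.2 applied to Hom and $\mathrm{Ext}^1$ shows that $\mathcal M(A)^{\phi=1}$ is unchanged by base change to $W(S_A)$. So it computes the cohomology of $\mathbb L$ [Ma, corollary 5.14]. Restriction to perfect prisms therefore defines complexes on $X$
$$\mathcal Q=\operatorname{Cone}\big(R\Gamma(-,\mathcal M)^{\phi=1}\to R\Gamma(-_\eta,\mathbb L)\big),$$
$$\mathcal Q_\Omega=\operatorname{Cone}\big(R\Gamma(-,\mathcal M_\Omega)\to R\Gamma(-_\eta,\tilde{\mathcal M}_\Omega)\big).$$

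Modulo $\pi$, perfection does not change derived $\phi$-invariants [Ma, corollary 5.8]. So $\pi$ is invertible on $\mathcal Q$, and proposition 2.6 gives
$$\mathcal Q\cong\operatorname{fib}(\mathcal Q_J\to\mathcal Q_{J_0}).\tag{5.1}$$

### 5.2. The Čech nerve of the toric prism

Let $X=\operatorname{Spf}R$ be étale over the formal torus over $\mathcal O_K$, and small enough that $U=X_\eta$ is toric. Then $\mathcal O^\circ(U_\infty)$ is $\pi$-completely faithfully flat over $R$. Choose a lift $x_0\in\tilde A$ of $\pi_K$ divisible by $[\varpi]$, for a pseudo-uniformizer $\varpi$ of the tilt. Put $x_i=T_i$ for $i\ge1$, and $d=E(x_0)$.

Let $A$ be a transversal prism over $X$, with lifts $x_i'$ of the same elements of $R$. The coproduct of $A$ and $\tilde A$ is a direct factor of
$$(A\otimes_{\mathcal O_F}\tilde A)\{(x_i-x_i')/I\}^\wedge .$$
The sequence $(x_i-x_i')$ is regular relative to $A$, so the coproduct is a flat cover of $A$ ([It, §2.6]; cf. [BS1, proposition 3.13]). Thus the Čech nerve $A^\bullet$ of $\tilde A$ is transversal and computes cohomology. The generic fibers of its perfections are the $U_\infty\times\Gamma^i$.

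Let $e_N\in A^{i\dagger}$ be the idempotent of $\Gamma_N^i$. As for group cohomology with rational coefficients,
$$H^*\big(\mathcal M_\Omega(A^\bullet)\big)=H^*\big(e_N\mathcal M_\Omega(A^\bullet)\big)^\Gamma.\tag{5.2}$$
Indeed, put $G=\Gamma/\Gamma_N$. The complex $\prod_{g\in G^{\bullet+1}}g(e_N)\mathcal M_\Omega(A^\bullet)$ has invariants $\mathcal M_\Omega(A^\bullet)$ under diagonal translation of the index. A set-theoretic lift of $G$ to $\Gamma$ identifies this complex with $\operatorname{Map}(G^{\bullet+1},e_N\mathcal M_\Omega(A^\bullet))$, which is homotopy equivalent to $e_N\mathcal M_\Omega(A^\bullet)$.

By (5.2), it suffices to study the map
$$C_\Omega:=\varinjlim_Ne_N\mathcal M_\Omega(A^\bullet)\longrightarrow\tilde C_\Omega:=\varinjlim_NC^\bullet_{\rm cont}(\Gamma_N,\tilde D).$$
Statements for $Z$ are obtained from those for $\Omega_l$ by taking a colimit and a direct factor.

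For $c\in\{a,t\}$ and $s\gg n$, put
$$G^i_{n,s}(c)=B_n\langle h^{(1)}/p^s,\dots,h^{(i)}/p^s\rangle,$$
where each $h^{(j)}$ consists of $m+1$ variables. Let $p_0$ be the inclusion of $B_n$. Let $p_j:B_n\to G^i_{n,s}(c)$ be the Taylor map (3.2), with $c$ in place of $a$ and $h=h^{(j)}$. Let $\tilde G^i_{n,s}(c)$ be the completed base change along $B_n\to\tilde B$ through each of $p_0,\dots,p_i$. We omit the indices $n,s$ for the colimits.

As $p_j(c)/p_0(c)=1+O(h)$ is a unit, any vertex can serve as the base point, so these colimits are cosimplicial rings. Taylor series make $D\otimes G^\bullet(c)$ a cosimplicial module.

For fixed $y\in\tilde B$, approximation by elements of $B$ shows that $\|p_j(y)-p_0(y)\|\to0$ as $s\gg n\to\infty$. Consequently any element vanishing on the diagonal becomes arbitrarily small.

**Lemma 5.1.** *We have $\varinjlim_Ne_N\mathcal B_\Omega(A^i)\cong\tilde G^i(a)$ and $C_\Omega\cong D\otimes\tilde G^\bullet(a)$.*

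*Proof.* By base change it suffices to treat $\Omega=J$. The proof of proposition 3.3 gives a map from $\tilde G^i(a)$ to the left side. It also shows that the transition isomorphisms of $\mathcal M$ are the Taylor series.

For the inverse, fix a level $k$. We must extend the maps $p_j\phi^{-k}:\tilde A\to\tilde G^i_{n,s}(a)$ to the prismatic envelope. Let $G_0$ be the ring of definition generated by their images and the unit ball. By adjunction, these maps lift to $\delta$-maps $\tilde A\to W(G_0)$. It suffices to show, for each $x\in\{x_0,\dots,x_m\}$, that
$$g_\nu=\frac{p_j\phi^{\nu-k}(x)-p_0\phi^{\nu-k}(x)}{p_0\phi^{\nu-k}(d)}\qquad(\nu\ge0)$$
are the ghost components of an element of $W(G_0)$. This holds if $g_\nu\in\pi^{\nu+1}G_0$ for all $\nu$, since one can then solve recursively for Witt coordinates in $\pi G_0$.

For large $\nu$, the denominator is $\pi$ times a unit whose inverse is uniformly bounded. If $x=x_0$, the numerator is $O(\|[\varpi]^{q^{\nu-k}}\|)$, uniformly in $n$ and $s$. If $x$ is a torus coordinate, the numerator is $\exp(q^{\nu-k}ah)-1$ times a unit of norm one. So the condition holds for all $\nu\ge\nu_0$ once $s$ is large, with $\nu_0$ independent of $n$ and $s$.

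Each of the finitely many remaining $g_\nu$ exists and tends to zero. This is clear when the denominator is a unit. The exception is $\nu-k=k_0$. In that case $y=\phi^{k_0}(x)$ is $\Gamma$-invariant modulo $a$, so $y=y_0+ay_1$ with $y_0\in B$. Then
$$\frac{p_j(y)-p_0(y)}{p_0(a)}=p_j(y_1)-p_0(y_1)+O(h)\longrightarrow0.$$

We obtain a map from the envelope to $G_0$, and it extends to the annulus $J/q^k$. The idempotents defining $A^i$ and $e_N$ restrict to $1$ on the diagonal, so they map to $1$ for large $n,s$.

It remains to see that these maps are compatible in $k$ and inverse to the first map. All the required identities hold on the copies of $\tilde A$. The envelope is topologically generated by fractions whose denominators are products of the $\phi^\nu(d)$. These are nonzerodivisors in all rings involved, because each $\phi^\nu(d)$ divides $t$ on an annulus. Likewise $h$ is determined by $ah$. So the identities follow by continuity. ∎

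Let $\omega^j$ be the $j$-th exterior power of the $F$-vector space with basis $d\log T_0,\dots,d\log T_m$. Let $K_\Omega(c)$ be the de Rham complex with terms $c^{-j}D\otimes_F\omega^j$.

**Proposition 5.2.** *The map $C_\Omega\to\tilde C_\Omega$ is quasi-isomorphic to the inclusion $K_\Omega(a)\subset K_\Omega(t)$.*

*Proof.* We use the double complex argument of [BdJ]. Let $E_{n,s}$ be either $G^1_{n,s}(c)$ or $G^1_{n,s}(c)\widehat\otimes_{p_1,B_n}\tilde B$, viewed over $B_n$ through $p_0$. Put
$$\mathcal L^{i,j}=\varinjlim_{n,s}\ c^{-j}D_n\otimes_F\omega^j\otimes_{B_n}E_{n,s}^{\widehat\otimes_{B_n}(i+1)}.$$
Thus we add one extra vertex to $G^i$ or $\tilde G^i$, and take the de Rham differential at that vertex.

For fixed $j$, this is a resolution of $K^j_\Omega(c)$, because $B_n\to E_{n,s}$ has a continuous $B_n$-linear retraction.

For fixed $i$, move the base point to one of the original vertices, and trivialize the connection by its Taylor series. We get the de Rham complex of convergent power series in $m+1$ variables $h$, with coefficients in $D\otimes G^i(c)$ or $D\otimes\tilde G^i(c)$. It resolves that module, since integration converges after increasing $s$. Hence
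$$K_\Omega(c)\simeq D\otimes G^\bullet(c)\simeq D\otimes\tilde G^\bullet(c).$$
This is compatible with the map $G^\bullet(a)\to G^\bullet(t)$ given by $h\mapsto a^\perp h$.

For $c=a$, apply lemma 5.1. For $c=t$, formula (3.1) identifies $D\otimes G^\bullet(t)$ with the complex of germs at $1$ of analytic cochains of $\Gamma$ in $D$. For a locally analytic Banach representation, locally analytic and continuous cohomology agree, by Lazard's theorem in the form of [RR, §5]. By proposition 3.1(3), this complex is therefore quasi-isomorphic to $\tilde C_\Omega$. ∎

The terms of $K_\Omega(t)/K_\Omega(a)$ are killed by a power of $a^\perp$. So this quotient vanishes for $J_0$, and it is the same for $J$ and $Z$. By (5.1) and (5.2), the globally defined map
$$\mathcal Q\longrightarrow\mathcal Q_Z\tag{5.3}$$
is an isomorphism.

### 5.3. The de Rham term

*Proof of theorem 1.3.* Put $\mathbb M=(\mathbb L\otimes_{\mathbb Z_p}\mathbb B^+_{\rm dR})^\perp$. This is the $t$-adic completion of $\tilde{\mathcal M}_Z$.

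In coordinates, $a$ is a unit on $Z$, so the $\partial_i$ preserve $D_Z$. Also $\partial_0t=1$. On germs along $t=0$, the series $\sum_j(-t)^j\partial_0^j/j!$ converges, and so does integration in $t$. This has two consequences.

1. The map $\partial_0:t^jD_Z\to t^{j-1}D_Z$ is bijective for $j\ge1$.
2. The module $D_0=D_Z^{\partial_0=0}\cong D/a^\perp$ is finite projective over $B_Z^{\partial_0=0}\cong\bigcup_N(\mathcal O(U_N)\otimes L)^\perp$. It carries the integrable connection $(\partial_1,\dots,\partial_m)$, and $D_Z$ is its base change.

By (3.1), small elements of $\Gamma$ act through the Taylor series of this connection. So on a finite cover $U_N$, the sheaf $\mathbb M$ is associated with $D_0$, given the trivial filtration, in the sense of [Sc, §7]. It follows that $\mathcal D=D_{\rm dR}(\mathbb L)^\perp$ is a vector bundle with connection which pulls back to $D_0$, and that $\mathbb M$ is associated with $\mathcal D$.

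Let $\mathrm{DR}$ be the de Rham complex of $\mathcal D$, pushed forward to $X$, and let $\nu:X_{\eta,{\rm proet}}\to X$ be the projection. Let $\chi$ be the cyclotomic character. The Poincaré lemma for $\mathcal O\mathbb B^+_{\rm dR}$ gives a map $\mathrm{DR}\to R\nu_*\mathbb M$. By [Sc, §6], $R\nu_*\hat{\mathcal O}(j)$ consists of $\Omega^j_{X_\eta}$ in degree $j$ and its product with $\log\chi$ in degree $j+1$. Passing to graded pieces therefore gives an isomorphism
$$(1,\log\chi):\mathrm{DR}\oplus\mathrm{DR}[-1]\xrightarrow{\sim}R\nu_*\mathbb M,\tag{5.4}$$
and shows that $R\nu_*(t^{m+1}\mathbb M)=0$.

By (1), the complex $t^{m+1}K_Z(t)$ is acyclic. The case $c=t$ of the proof of proposition 5.2, applied to $t^{m+1}\tilde D$, gives $R\nu_*(t^{m+1}\tilde{\mathcal M}_Z)=0$. Hence $R\nu_*\tilde{\mathcal M}_Z\cong R\nu_*\mathbb M$. We obtain a globally defined map
$$\mathrm{DR}[-1]\xrightarrow{\ \log\chi\ }R\nu_*\mathbb M\cong R\nu_*\tilde{\mathcal M}_Z\longrightarrow\mathcal Q_Z.\tag{5.5}$$

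We check locally that (5.5) is an isomorphism. By (5.2), it suffices to show that $C_Z$ maps isomorphically onto the first summand of (5.4), after passing to the colimit over the $U_N$.

Carry out the construction of §5.2 for $D_0$, using only $T_1,\dots,T_m$ and $c=1$. This gives a cosimplicial module $D_0^\bullet$ computing the de Rham cohomology of $D_0$, together with a map $D_0^\bullet\to C_Z$. That map corresponds to the inclusion of the de Rham complex of $D_0$ in $K_Z(a)$, which is a quasi-isomorphism by (1).

Now $\mathcal O\mathbb B^+_{\rm dR}$ is the completion of $\mathcal O\otimes\mathbb B^+_{\rm dR}$ along the diagonal. So the double complex $\mathcal L$ for $D_0$ maps to the continuous cochains of the Poincaré resolution of $\mathbb M$, with the extra vertex going to the factor $\mathcal O$. It follows that $D_0^\bullet\to C_Z$, followed by restriction to the perfection, represents the first component of (5.4). This proves the claim.

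Combining (5.3) and (5.5) gives $\mathcal Q\cong\mathrm{DR}[-1]$, and global sections give the triangle. By construction, its second map is $R\Gamma(X_\eta,\mathbb L)\to R\Gamma(X_\eta,\mathbb M)$ followed by a left inverse of cup product with $\log\chi$. For $X=\operatorname{Spf}\mathcal O_K$, this is Kato's definition of $\exp^*$ on the $\perp$-component. ∎

## References

[AB] F. Andreatta, O. Brinon, *Surconvergence des représentations $p$-adiques: le cas relatif*, Astérisque 319 (2008).

[ALRS] J. Anschütz, A.-C. Le Bras, J. E. Rodríguez Camargo, P. Scholze, *Rational analytic prismatization*, arXiv:2610.27918.

[Be] L. Berger, *Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors*, Duke Math. J. 165 (2016).

[BF] L. Berger, L. Fourquaux, *Iwasawa theory and $F$-analytic Lubin–Tate $(\varphi,\Gamma)$-modules*, Doc. Math. 22 (2017).

[BdJ] B. Bhatt, A. J. de Jong, *Crystalline cohomology and de Rham cohomology*, arXiv:1110.5001.

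[BS1] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).

[BS2] B. Bhatt, P. Scholze, *Prismatic $F$-crystals and crystalline Galois representations*, Camb. J. Math. 11 (2023).

[CC] F. Cherbonnier, P. Colmez, *Représentations $p$-adiques surconvergentes*, Invent. Math. 133 (1998).

[DL] H. Du, T. Liu, *A new method for overconvergence of $(\varphi,\Gamma)$-modules*, arXiv:2211.14712.

[DMY] H. Diao, Y. S. Moon, Z. Yao, *Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations*, arXiv:2609.08179.

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[FX] L. Fourquaux, B. Xie, *Triangulable $\mathcal O_F$-analytic $(\varphi_q,\Gamma)$-modules of rank 2*, Algebra Number Theory 7 (2013).

[It] K. Ito, *Prismatic $G$-displays and descent theory*, arXiv:2303.15814.

[Ke] K. Kedlaya, *Slope filtrations for relative Frobenius*, Astérisque 319 (2008).

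[KL1] K. Kedlaya, R. Liu, *Relative $p$-adic Hodge theory: foundations*, Astérisque 371 (2015).

[KL2] K. Kedlaya, R. Liu, *Relative $p$-adic Hodge theory, II: imperfect period rings*, arXiv:1602.06899.

[La] A. Langer, *Overconvergent prismatic cohomology*, arXiv:2308.09423.

[Ma] S. Marks, *Prismatic $F$-crystals and Lubin–Tate $(\varphi_q,\Gamma)$-modules*, arXiv:2303.07620.

[Mat] A. Mathew, *Faithfully flat descent of almost perfect complexes in rigid geometry*, J. Pure Appl. Algebra 226 (2022).

[RR] J. Rodrigues Jacinto, J. E. Rodríguez Camargo, *Solid locally analytic representations of $p$-adic Lie groups*, Represent. Theory 26 (2022).

[Sc] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013); corrigendum, 4 (2016).
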